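\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\kN}{\ker(\widetilde N)}
\newcommand{\SK}{\operatorname{SK}_1}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
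\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Hermitian factor sets and unitary $\SK$]
{Hermitian factor sets and the unitary $\SK$ of semiramified graded
division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For a finite-dimensional central division algebra $D$ with a unitary
involution $\tau$, the reduced unitary Whitehead group is
\[
\SK(D,\tau)\ =\ \Sigma'_\tau(D)\big/\Sigma_\tau(D).
\]
Here $\Sigma'_\tau(D)$ consists of the units whose reduced norm is fixed by
$\tau$, and $\Sigma_\tau(D)$ is generated by the units fixed by $\tau$. The
same definition applies to graded division algebras. This paper gives a short
proof of the main theorem of Wadsworth's paper \cite[Th.~7.3]{W}, which
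computes this group for semiramified graded division algebras.

Formulas of this kind begin with Platonov \cite{P}, who expressed the
nonunitary $\SK$ of certain products of two cyclic algebras over $k((x))((y))$
as a quotient of a relative Brauer group. Yanchevski\u\i\ \cite{Y} found the
unitary counterpart. Hazrat and Wadsworth \cite[Th.~3.5]{HW} later reduced the
computation of unitary $\SK$ for tame division algebras over Henselian fields
to the graded case. The graded case also governs quotient division rings, by
a theorem of Wadsworth and Yanchevski\u\i\ \cite{WY}.

Wadsworth's theorem concerns a semiramified graded division algebra $\sE$
whose center $\sT$ is unramified over $\sR=\sT^\tau$. Write
$\sE\sim_g\sI\otimes_\sT\sN$, with $\sI$ inertial and $\sN$ decomposably
semiramified for $\sT/\sR$. The first part of the theorem describes
$\SK(\sE,\tau)$ by a function $g$ whose values can be computed from the
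commutators in a presentation of $\sI_0$. The second part says that if
$\sE_0$ is bicyclic over $\sT_0$, then
\begin{equation}\label{introformula}
\SK(\sE,\tau)\ \cong\ \Br(\sE_0/\sT_0;\sR_0)\big/
\big[\Dec(\sE_0/\sT_0;\sR_0)\cdot\langle[\sI_0]\rangle\big].
\end{equation}
Both parts are proved in Th.~\ref{main} below, under the original hypotheses
and in every characteristic.

The idea is to attach $g$ to Brauer classes. In a crossed product with a
suitable involution, the factor set of a base of symmetric elements satisfies
a hermitian identity. Modulo a fixed group $\Pi$, all hermitian factor sets in
a given class are \emph{equal} (Prop.~\ref{hermitian}). Their common reduction
is therefore an invariant of the class, and it is automatically
multiplicative. The invariant of $\sN$ is trivial, so that of $\sE$, which is
$g$, equals that of $\sI_0$. In the bicyclic case one value of the same
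invariant gives the isomorphism behind \eqref{introformula}.

This removes the calculation comparing two presentations of a bicyclic algebra
in \cite[Prop.~6.1]{W}. It also makes it unnecessary to decompose $\sN$ and
rebuild $\sE$ from a presentation, as is done there with Lemma~3.4 and
Prop.~4.4. A single application of Hilbert's Theorem~90 and a rescaling of
generators replace the lemma on dihedral modules \cite[Lemma~5.3]{W} and the
existence and isomorphism theorems of \cite{AS}. One closed formula,
\eqref{closed}, replaces the eight identities in the proof of
\cite[Prop.~7.2]{W}. We assume only Hilbert~90, textbook facts on central
simple algebras, and the elementary graded facts listed in \S\ref{graded}.
No result on $\SK$ is assumed.

Several ingredients come from earlier work. The group $\Pi$, the passage to
degree~$0$ in the proof of Th.~\ref{main}(i), and the leading term map in
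Lemma~\ref{descent} are from \cite{HW}. The function $g$ for $\sE$, the map
$\Psi$ of \S\ref{bicyclic} (defined there by presentations), the use of
symmetric products $xwx$, and the recipe of Lemma~\ref{uformula} are from
\cite{W}. Building abelian crossed products from twisted polynomial rings is
due to Amitsur and Saltman \cite{AS}, and describing involutions by
conditions on factor sets goes back to Albert \cite[Ch.~X]{A}. Results in
\cite{HW} and \cite{W} are numbered as in the arXiv versions.

\section{Graded division algebras}\label{graded}

We fix terminology; the facts recalled here can be found in \cite{HwW}. All
gradings are by a torsion-free abelian group. A \emph{graded division algebra}
is a graded ring $\sE=\bigoplus_{\ga\in\Ga_\sE}\sE_\ga$, of finite rank over
its center $\sT$, whose nonzero homogeneous elements are invertible. Here
$\Ga_\sE$ is the group of those $\ga$ with $\sE_\ga\ne0$. Such a ring has no
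zero divisors and no inhomogeneous units, each $\sE_\ga$ has dimension $1$
over the division ring $\sE_0$, and
\begin{equation}\label{fund}
[\sE:\sT]\ =\ [\sE_0:\sT_0]\,|\Ga_\sE:\Ga_\sT|.
\end{equation}
Let $q(\sT)$ be the quotient field of $\sT$, and put
$q(\sB)=\sB\otimes_\sT q(\sT)$ for any graded $\sT$-algebra $\sB$. Then
$q(\sE)$ is a central division algebra over $q(\sT)$, of degree
$\deg(\sE)=[\sE:\sT]^{1/2}$, and its reduced norm restricts to $\Nrd_\sE$.

The graded Brauer equivalence $\sB\sim_g\sE$ means that $\sB$ is the graded
endomorphism algebra of a finite-dimensional graded $\sE$-vector space. In
that case $q(\sB)$ is Brauer equivalent to $q(\sE)$, and $\sB_0$ is, as a
$\sT_0$-algebra, a direct product of matrix rings over $\sE_0$
\cite[\S1]{HwW}. An algebra $\sI$ is \emph{inertial} if
$\sI=\sI_0\otimes_{\sT_0}\sT$ with $\sI_0$ central simple over $\sT_0$.

We call $\sE$ \emph{semiramified} if $\sE_0$ is a field and
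$[\sE_0:\sT_0]=|\Ga_\sE:\Ga_\sT|=\deg(\sE)$. Then $\sE_0$ is Galois over
$\sT_0$, and there is an epimorphism with kernel $\Ga_\sT$,
\[
\Theta_\sE\colon\Ga_\sE\to\Gal(\sE_0/\sT_0),\qquad
\deg(x)\mapsto\intt(x)|_{\sE_0}\quad(x\in\sE^*),
\]
where $\intt(x)(a)=xax\inv$.

Suppose $\sT$ is quadratic and inertial (that is, unramified) over a graded
subfield $\sR$. This means that $\sT=\sT_0\otimes_{\sR_0}\sR$ with
$\sT_0/\sR_0$ quadratic Galois. A \emph{graded $\sT/\sR$-involution} is a
degree-preserving involution whose fixed ring in $\sT$ is $\sR$. A
$\sT$-central graded division algebra $\sN$ is \emph{decomposably
semiramified} (DSR) \emph{for $\sT/\sR$} if it has such an involution
$\tau_\sN$ and two maximal graded subfields, one inertial over $\sT$ and the
other, $\sJ$, stable under $\tau_\sN$ and totally ramified over $\sT$ (that
is, $\sJ_0=\sT_0$). Maximal graded subfields have dimension $\deg(\sN)$ over
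$\sT$. So \eqref{fund} forces $\sN$ to be semiramified, with
$\Ga_\sN=\Ga_\sJ$.

\section{Crossed products with unitary involution}\label{crossed}

Let $K/F$ be a quadratic Galois extension of fields. A
\emph{$K/F$-involution} on a $K$-algebra is an antiautomorphism $\tau$ with
$\tau^2=\id$ which induces the nontrivial $F$-automorphism of $K$. The
elements it fixes are called \emph{symmetric}. Note that
\begin{equation}\label{sym}
\text{every nonzero $\tau$-stable $K$-subspace has a nonzero symmetric
element.}
\end{equation}
Indeed, if $v\ne0$ and $c\in K\setminus F$, then $v+\tau(v)$ and
$cv+\tau(cv)$ cannot both vanish.

In this section and the next, $M\supseteq K$ is a \emph{$K/F$-generalized
dihedral} extension: $M/F$ is finite Galois with group $G$, and all elements
of $G$ outside $H=\Gal(M/K)$ have order $2$. Then $shs\inv=h\inv$ for $h\in H$
and $s\in G\setminus H$, so $H$ is abelian. Fix $\theta\in G\setminus H$.
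Write $M^{*s}$ for the group of elements of $M^*$ fixed by $s$, and set, as in
\cite{W},
\[
\kN=\{a\in M^*\mid N_{M/K}(a)\in F\},\qquad
\Pi=\prod_{h\in H}M^{*h\theta}.
\]
The norm commutes with $G$, so $F^*\subseteq\Pi\subseteq\kN$. Also
\begin{equation}\label{conj}
h(M^{*s})\ =\ M^{*hsh\inv}\ =\ M^{*h^2s}
\qquad(h\in H,\ s\in G\setminus H).
\end{equation}

\begin{lemma}\label{Pi}\hfill
\begin{enumerate}[\upshape(i)]
\item $\Pi$ is $G$-stable. On $M^*/\Pi$ the elements of $G\setminus H$ act by
inversion, and those of $H$ act trivially.
\item If $\si$ and $\rho$ generate $H$, then
$\Pi=M^{*\theta}M^{*\si\theta}M^{*\rho\theta}M^{*\si\rho\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in G\setminus H$. Since $a\,s(a)\in M^{*s}$ for all $a\in M^*$, any
subgroup of $M^*$ containing $M^{*s}$ is $s$-stable, and $s$ inverts the
quotient. This gives (i). It also shows that the product in (ii) is stable
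under $\theta$, $\si\theta$ and $\rho\theta$, which generate $G$. Each element
of $G\setminus H$ is $h^2s$ with $h\in H$ and
$s\in\{\theta,\si\theta,\rho\theta,\si\rho\theta\}$, so (ii) follows from
\eqref{conj}.
\end{proof}

We use the crossed product theorem in the following form
\cite[Ch.~14]{Pi}. Each class in $\Br(M/K)$ is represented by a central simple
$K$-algebra $A\supseteq M$ of degree $[M:K]$. We have
\[
A=\bigoplus_{h\in H}A_h,\qquad
A_h=\{x\in A\mid xa=h(a)x\text{ for all }a\in M\},
\]
where $A_1=M$ and $A_h=Mx_h$ for a unit $x_h$. As the $x_h$ vary, the
\emph{factor sets} $f(h,k)=x_hx_kx_{hk}\inv$ run through one full cohomology
class, and this gives an isomorphism $\Br(M/K)\cong H^2(H,M^*)$. The letter
$A$ will always denote such an algebra. Having a $K/F$-involution is a
property of the Brauer class \cite[Th.~3.1(2)]{KMRT}, and the classes in
$\Br(M/K)$ with this property form a subgroup $\Br(M/K;F)$.

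The next lemma is classical (cf.~\cite[Prop.~2.18, Th.~4.14]{KMRT}).

\begin{lemma}\label{SN}
Let $C=M$ or $C=A$, and let $\tau$ and $\tau'$ be $K/F$-involutions on $A$ and
$C$ respectively. Then $\tau'=\intt(e)\circ\tau|_C$ for some $e\in A^*$ with
$\tau(e)=e$.
\end{lemma}

\begin{proof}
Let $V=\{e\in A\mid \tau'(a)e=e\tau(a)\text{ for all }a\in C\}$. By
Skolem--Noether, $V$ contains a unit $e_0$. Then $Ve_0\inv$ is the centralizer
of $C$, which is a field, so all nonzero elements of $V$ are units. Applying
$\tau$ to the equation defining $V$ and replacing $a$ by $\tau'(a)$ shows that
$V$ is $\tau$-stable. Now use \eqref{sym}.
\end{proof}

\begin{proposition}\label{canonical}
Let $[A]\in\Br(M/K;F)$.
\begin{enumerate}[\upshape(i)]
\item $A$ has an involution $\tau$ with $\tau|_M=\theta$. For any such $\tau$,
the nonzero symmetric elements of $A_h$ form one coset $M^{*h\theta}x_h$.
\item The coset $\xi_h=\Pi x_h$ is independent of $x_h$ and of $\tau$.
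\end{enumerate}
\end{proposition}

\begin{proof}
(i) Lemma~\ref{SN}, with $C=M$ and $\tau'=\theta$, modifies any
$K/F$-involution of $A$ to one extending $\theta$. Applying such a $\tau$ to
$xa=h(a)x$ and using $\theta h\inv\theta=h$ gives $\tau(A_h)=A_h$. By
\eqref{sym} there is a symmetric $x_h\ne0$ in $A_h$. The assertion follows,
since
\begin{equation}\label{tauformula}
\tau(ax_h)\ =\ h\theta(a)\,x_h\qquad(a\in M).
\end{equation}

(ii) Independence of $x_h$ follows from (i). If $\tau'$ is a second involution
extending $\theta$, write $\tau'=\intt(e)\circ\tau$ with $\tau(e)=e$. Then $e$
centralizes $M$, so $e\in M^{*\theta}\subseteq\Pi$, and $\tau'$ fixes $ex_h$.
\end{proof}

The nonzero elements of $\bigcup_hA_h$ form a group $U$. By
Lemma~\ref{Pi}(i), $\Pi$ is normal in $U$ and $M^*/\Pi$ is central in $U/\Pi$.
We define the $2$-cocycle $g_A$ by the equation in $U/\Pi$
\begin{equation}\label{gdef}
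\xi_h\,\xi_k\ =\ g_A(h,k)\,\xi_{hk}.
\end{equation}
Its values lie in $\kN/\Pi$, because symmetric elements have reduced norm in
$F$ and $\Nrd_A|_M=N_{M/K}$. Call a factor set $f$ \emph{hermitian} if
\begin{equation}\label{herm}
f(k,h)\ =\ hk\theta\big(f(h,k)\big)\qquad\text{for all }h,k\in H.
\end{equation}

\begin{proposition}\label{hermitian}
$[A]$ lies in $\Br(M/K;F)$ if and only if $A$ has a hermitian factor set, and
then $g_A=f\bmod\Pi$ for every hermitian factor set $f$ of $A$. Consequently:
\begin{enumerate}[\upshape(i)]
\item $[A]\mapsto g_A$ is a well-defined homomorphism
$\Br(M/K;F)\to Z^2(H,\kN/\Pi)$.
\item If $A$ has a factor set with $f(h,k)=f(k,h)\in F^*$ for all $h,k$, then
$[A]\in\Br(M/K;F)$ and $g_A=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\tau$ and $x_h$ as in Prop.~\ref{canonical}, applying $\tau$ to
$x_hx_k=f(h,k)x_{hk}$ gives \eqref{herm}. Conversely, let $(x_h)$ be a base
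with hermitian factor set $f$, and define an additive map $\tau$ by
\eqref{tauformula}. Then $\tau^2=\id$, and
\[
\tau(ax_h\cdot bx_k)\ =\ hk\theta(a)\,k\theta(b)\,f(k,h)\,x_{hk}
\ =\ \tau(bx_k)\,\tau(ax_h).
\]
By \eqref{herm}, $\theta$ fixes $x_1=f(1,1)$, so $\tau|_M=\theta$. Thus $\tau$
is an involution as in Prop.~\ref{canonical} which fixes every $x_h$, and
$g_A=f\bmod\Pi$. Now (i) holds because a product of hermitian factor sets is
hermitian, and (ii) holds because the factor set there is hermitian with
values in $\Pi$.
\end{proof}

In view of (i), we write $g_{A'}=g_A$ for any algebra $A'$ Brauer equivalent
to $A$. We finish the section with two ways of evaluating this invariant.

\begin{lemma}\label{det}
For $h,k\in H$ and $i,j,i',j'\in\zz$,
\[
g_A(h^ik^j,\,h^{i'}k^{j'})\ =\ g_A(h,k)^{ij'-i'j}.
\]
\end{lemma}

\begin{proof}
Put $c=g_A(h,k)$. By \eqref{herm} and Lemma~\ref{Pi}(i), $g_A(k,h)=c\inv$, so
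$\xi_k\xi_h=c^{-2}\xi_h\xi_k$. We claim that
\begin{equation}\label{closed}
\xi_{h^ik^j}\ =\ c^{-ij}\,\xi_h^i\,\xi_k^j.
\end{equation}
This is clear for $i,j\in\{0,1\}$. The bijection $w\mapsto\xi_hw\xi_h$ changes
$i$ to $i+2$ on both sides: on the left because $xwx$ is symmetric when $x$
and $w$ are, and on the right by the commutation rule. In the same way
$w\mapsto\xi_kw\xi_k$ changes $j$ to $j+2$. This proves \eqref{closed}, and so
\[
\xi_{h^ik^j}\,\xi_{h^{i'}k^{j'}}
\ =\ c^{-ij-i'j'-2i'j}\,\xi_h^{i+i'}\xi_k^{j+j'}
\ =\ c^{ij'-i'j}\,\xi_{h^{i+i'}k^{j+j'}}.\qedhere
\]
\end{proof}

Write $H$ as a direct product of cyclic groups $\langle\si_i\rangle$ of orders
$r_i$. The notation $A=A(M/K,\boldsymbol\si,\mathbf u,\mathbf b)$ means that
$A$ is generated by $M$ and units $z_i$ with
\begin{equation}\label{rels}
z_ia=\si_i(a)z_i\quad(a\in M),\qquad z_iz_j=u_{ij}z_jz_i,\qquad
z_i^{r_i}=b_i,
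\end{equation}
where $u_{ij},b_i\in M^*$. The presentations occurring in Wadsworth's theorem
are those with
\begin{equation}\label{uconds}
u_{ij}\cdot\si_i\si_j\theta(u_{ij})=1\quad\text{and}\quad\theta(b_i)=b_i
\qquad\text{for all }i,j.
\end{equation}
For a word $w=z_{i_1}\cdots z_{i_p}$ put $\si_w=\si_{i_1}\cdots\si_{i_p}$ and
\[
a_w\ =\prod_{1\le\mu<\nu\le p}
\big(\si_{i_1}\cdots\si_{i_{\mu-1}}\,\si_{i_{\nu+1}}\cdots\si_{i_p}\big)
(u_{i_\nu i_\mu}).
\]

\begin{lemma}\label{uformula}
Assume \eqref{uconds}. For each word $w$ the equation
$t/\si_w\theta(t)=a_w$ has a solution $t_w\in M^*$. For any choice of
solutions and all words $v,w$,
\[
g_A(\si_v,\si_w)\ =\ t_v\,t_w\,t_{vw}\inv\,\Pi.
\]
Thus $g_A$ is computed from the $u_{ij}$, without reference to the $b_i$.
\end{lemma}

\begin{proof}
The relations \eqref{rels} present $A$, since they reduce every expression to
an $M$-linear combination of $|H|$ monomials. By \eqref{uconds} and
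$\si_i\theta\si_i=\theta$, they remain true when products are reversed and
$\theta$ is applied to coefficients. So $\theta$ extends to an involution
$\tau$ fixing every $z_i$. Then $\tau(w)=a_ww$, by induction on $p$: for
$w=w'z_{i_p}$ we have $\tau(w)=\si_{i_p}(a_{w'})z_{i_p}w'$, and we move
$z_{i_p}$ to the right end. Hence $tw$ is symmetric exactly when
$\si_w\theta(t)\,a_w=t$. By Prop.~\ref{canonical}, $t_w$ exists and
$\xi_{\si_w}=\Pi t_ww$. Substitute this in \eqref{gdef}.
\end{proof}

\section{Relative Brauer groups in the bicyclic case}\label{bicyclic}

Suppose now that $M=L_1\otimes_KL_2$, with $L_1$ and $L_2$ cyclic over $K$ of
degrees $n$ and $\ell$. Choose generators $\si$ of $\Gal(M/L_2)$ and $\rho$ of
$\Gal(M/L_1)$. Then $G$ has generators $\si,\rho,\theta$ and defining
relations
\begin{equation}\label{Grels}
\si^n=\rho^\ell=1,\qquad\si\rho=\rho\si,\qquad
\theta^2=(\si\theta)^2=(\rho\theta)^2=1.
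\end{equation}
By definition, $\Dec(M/K;F)$ consists of the classes of the products of cyclic
algebras
\begin{equation}\label{dec}
(L_1/K,\si,b_1)\otimes_K(L_2/K,\rho,b_2)\qquad\text{with }b_1,b_2\in F^*.
\end{equation}

\begin{proposition}\label{Psi}
The homomorphism
\[
\Psi\colon\Br(M/K;F)\to\kN/\Pi,\qquad[A]\mapsto g_A(\si,\rho),
\]
is surjective with kernel $\Dec(M/K;F)$.
\end{proposition}

\begin{proof}
Given $A$ and $\tau$ as in Prop.~\ref{canonical}, take nonzero symmetric
elements $x\in A_\si$ and $y\in A_\rho$. Since $A_{\si\rho}=xMy$, there is
$m\in M^*$ with $xmy$ symmetric. For any such choice, \eqref{gdef} gives
\begin{equation}\label{Psim}
\Psi[A]\ =\ m\inv\,\Pi.
\end{equation}

\emph{The kernel.} The algebra \eqref{dec} has commuting generators $z_1,z_2$
over $M$ with $z_1^n=b_1$ and $z_2^\ell=b_2$. Prop.~\ref{hermitian}(ii),
applied to the base $z_1^iz_2^j$ ($0\le i<n$, $0\le j<\ell$), shows that its
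class is in $\ker(\Psi)$.

Conversely, suppose $m\in\Pi$. By Lemma~\ref{Pi}(ii) for the generators
$\si\inv,\rho$, we have
\[
m=daeb,\qquad d\in M^{*\si\inv\rho\theta},\quad a\in M^{*\si\inv\theta},\quad
e\in M^{*\theta},\quad b\in M^{*\rho\theta}.
\]
By \eqref{conj} and Prop.~\ref{canonical}(i), the three elements
\[
x'=xa=\si(a)x,\qquad y'=by,\qquad x'ey'=\si(d)\inv xmy
\]
are symmetric. Hence $x'ey'=y'ex'$, that is, $z_1=ex'$ and $z_2=ey'$ commute.
The elements $b_1=z_1^n$ and $b_2=z_2^\ell$ of $M^*$ commute with $z_1$ and
$z_2$, so they lie in $K$. They lie in $F$ because the $K/F$-involution
$\intt(e)\circ\tau$ fixes $z_1$ and $z_2$. Thus $A$ is the algebra \eqref{dec}.

\emph{Surjectivity.} Let $m\in\kN$, and put $u=\rho\theta(m)/\si(m)$; then
$N_{M/K}(u)=1$. Extend $\si$ to an automorphism of the twisted Laurent
polynomial ring $M[y^{\pm1};\rho]$ by $y\mapsto uy$, and let
$B=M[y^{\pm1};\rho][x^{\pm1};\si]$. This ring has the $M$-base
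$(x^iy^j)_{i,j\in\zz}$. It is generated by $M$ and the units $x,y$ subject to
\[
xa=\si(a)x,\qquad ya=\rho(a)y\quad(a\in M),\qquad xmy=y\,\theta(m)\,x,
\]
the last relation being a rewriting of $xy=uyx$. These relations are preserved
on reversing products and applying $\theta$. So $\theta$ extends to an
involution $\tau$ of $B$ fixing $x$, $y$ and $xmy$.

Let $V$ be either of the lines $Mx^n$ and $My^\ell$. Since
$x^ny^\ell=N_{M/K}(u)\,y^\ell x^n=y^\ell x^n$, the elements of $V$ commute with
$M$, $x^n$ and $y^\ell$. The maps $\intt(x)$, $\intt(y)$, $\tau$ preserve $V$,
and are semilinear on it for $\si$, $\rho$, $\theta$ respectively. They satisfy
the relations \eqref{Grels} on $V$, because $\intt(x^n)$, $\intt(y^\ell)$ and
$\intt(u)$ are trivial there, while $\tau$, $\intt(x)\tau$ and $\intt(y)\tau$
are involutions of $B$. So $G$ acts semilinearly on the one-dimensional
$M$-space $V$, and by Hilbert~90 it fixes a nonzero vector. We obtain central
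symmetric units $X\in M^*x^n$ and $Y\in M^*y^\ell$ of $B$.

The ring $B$ is free over the commutative Laurent polynomial ring
$M[X^{\pm1},Y^{\pm1}]$, with base $x^iy^j$ ($0\le i<n$, $0\le j<\ell$). Hence
these monomials form an $M$-base of
\[
A\ =\ B/(X-1,\,Y-1),
\]
and $A$ is a crossed product for $M/K$. The involution $\tau$ passes to $A$,
and $\Psi[A]=m\inv\Pi$ by \eqref{Psim}.
\end{proof}

\section{Semiramified algebras}\label{semiram}

Let $\sE$ be a semiramified graded division algebra with center $\sT$ and a
graded $\sT/\sR$-involution $\tau$, where $\sT$ is unramified over $\sR$. Put
\[
M=\sE_0,\quad K=\sT_0,\quad F=\sR_0,\quad H=\Gal(M/K),\quad
\theta=\tau|_M,\quad\Theta=\Theta_\sE.
\]
Using \eqref{sym}, choose a nonzero symmetric $x_\ga\in\sE_\ga$ for each
$\ga\in\Ga_\sE$. The set $G=H\cup H\theta$ consists of $[M:F]$ distinct
$F$-automorphisms of $M$, and $\Theta(\ga)\theta$ is the restriction of the
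involution $\intt(x_\ga)\tau$. So $M$ is $K/F$-generalized dihedral, and
\S\ref{crossed} applies. Wadsworth's function is
\begin{equation}\label{gE}
g(\ov\ga,\ov\de)\ =\ x_\ga x_\de x_{\ga+\de}\inv\,\Pi,
\qquad\text{where }\ov\ga=\ga+\Ga_\sT\in\Ga_\sE/\Ga_\sT.
\end{equation}
That it is well defined will be part of Prop.~\ref{compare}.

To compare $g$ with the invariant of \S\ref{crossed}, we pass to quotient
fields. Let $\sS=M\sT=M\otimes_F\sR$, and put
\[
\wh F=q(\sR),\qquad\wh K=q(\sT)=K\otimes_F\wh F,\qquad
\wh M=q(\sS)=M\otimes_F\wh F.
\]
Then $\wh M$ is $\wh K/\wh F$-generalized dihedral with the same group $G$.
Let $\wh\Pi=\prod_{h\in H}\wh M^{*h\theta}$.

\begin{lemma}\label{descent}
$\wh\Pi\cap M^*=\Pi$.
\end{lemma}

\begin{proof}
Choose a total ordering of the group $\Ga_\sR$. Taking the lowest homogeneous
component is multiplicative on $\sS\setminus\{0\}$, so it extends to a
$G$-equivariant homomorphism $\lambda\colon\wh M^*\to\sS^*=M^*\sR^*$ which is
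the identity on $M^*$. For $s\in G$, the elements of $\sS^*$ fixed by $s$ form
the group $M^{*s}\sR^*$. Hence $\lambda(\wh\Pi)\subseteq\Pi\sR^*$, and
$\wh\Pi\cap M^*\subseteq\Pi\sR^*\cap M^*=\Pi F^*=\Pi$. The other inclusion is
clear.
\end{proof}

\begin{proposition}\label{compare}
Suppose $\sE\sim_g\sI\otimes_\sT\sN$, where $\sI$ is inertial with
$[\sI_0]\in\Br(M/K;F)$ and $\sN$ is DSR for $\sT/\sR$. Then, for any nonzero
symmetric elements $x_\ga,x_\de,x_{\ga+\de}$ of the indicated degrees,
\[
x_\ga x_\de x_{\ga+\de}\inv\,\Pi\ =\ g_{\sI_0}\big(\Theta(\ga),\Theta(\de)\big).
\]
So $g$ is a well-defined $2$-cocycle with values in $\kN/\Pi$, and
$g=g_{\sI_0}$ when $\Ga_\sE/\Ga_\sT$ is identified with $H$.
\end{proposition}

\begin{proof}
The degree $0$ part of $\sI\otimes_\sT\sN$ is $\sI_0\otimes_K\sN_0$, whose
center is the field $\sN_0$. It is also a product of matrix rings over $M$.
Hence $\sN_0\cong M$ over $K$, and we identify these fields. Both $q(\sE)$ and
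$q(\sN)$ are now crossed products for $\wh M/\wh K$.

Take $\tau_\sN$ and $\sJ$ as in the definition of DSR. By \eqref{sym} and the
equality $\Ga_\sJ=\Ga_\sN$, each $h\in H$ is induced by some $j_h\in\sJ^*$
fixed by $\tau_\sN$. The element $j_hj_kj_{hk}\inv$ of $\sJ$ has degree in
$\ker(\Theta_\sN)=\Ga_\sT$, so it lies in $\sT$, as $\sJ_0=\sT_0$. Since $\sJ$
is commutative, this element is unchanged when $h$ and $k$ are interchanged,
and it is fixed by $\tau_\sN$, so it lies in $\sR^*$. By
Prop.~\ref{hermitian}(ii), $g_{q(\sN)}=1$.

A hermitian factor set $f$ for $[\sI_0]$ is also one for the class of
$q(\sI)=\sI_0\otimes_K\wh K$. Hence Prop.~\ref{hermitian} gives
\[
g_{q(\sE)}\ =\ g_{q(\sI)}\,g_{q(\sN)}\ =\ f\bmod\wh\Pi.
\]
The extension of $\tau$ to $q(\sE)$ restricts to $\theta$ on $\wh M$, and
$x_\ga$ is a symmetric element inducing $\Theta(\ga)$ on $\wh M$. So, by
\eqref{gdef}, the elements $x_\ga x_\de x_{\ga+\de}\inv$ and
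$f(\Theta(\ga),\Theta(\de))$ of $M^*$ are congruent modulo $\wh\Pi$. By
Lemma~\ref{descent} they are congruent modulo $\Pi$.
\end{proof}

\begin{theorem}[Wadsworth {\cite[Th.~7.3]{W}}]\label{main}
Let $\sE$ and $\tau$ be as at the beginning of this section. Let
$\sE\sim_g\sI\otimes_\sT\sN$ be any decomposition with $\sI$ inertial,
$[\sI_0]\in\Br(\sE_0/\sT_0;\sR_0)$, and $\sN$ DSR for $\sT/\sR$.
\begin{enumerate}[\upshape(i)]
\item For the function $g$ of \eqref{gE},
\[
\SK(\sE,\tau)\ \cong\ \big(\kN/\Pi\big)\big/\langle\im(g)\rangle.
\]
If $\sI_0\sim A(\sE_0/\sT_0,\boldsymbol\si,\mathbf u,\mathbf b)$ and
\eqref{uconds} holds for $\theta=\tau|_{\sE_0}$, then $\im(g)$ is computable
from the $u_{ij}$: it consists of the cosets $t_vt_wt_{vw}\inv\Pi$ of
Lemma~\ref{uformula}.
\item If $\sE_0\cong L_1\otimes_{\sT_0}L_2$ for cyclic Galois extensions
$L_1,L_2$ of $\sT_0$, then
\[
\SK(\sE,\tau)\ \cong\ \Br(\sE_0/\sT_0;\sR_0)\big/
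\big[\Dec(\sE_0/\sT_0;\sR_0)\cdot\langle[\sI_0]\rangle\big].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $x_0=1$, and let $Q\subseteq\kN$ be the group generated by $\Pi$ and
all $x_\ga x_\de x_{\ga+\de}\inv$. Thus $Q/\Pi=\langle\im(g)\rangle$. By
Lemma~\ref{Pi}(i), $Q$ is $H$-stable, so $Qx_\ga\cdot Qx_\de=Qx_{\ga+\de}$ and
$W=\bigcup_\ga Qx_\ga$ is a subgroup of $\sE^*$. As in \eqref{tauformula}, the
symmetric units of degree $\ga$ form the coset $M^{*\Theta(\ga)\theta}x_\ga$.
These cosets lie in $W$ and generate it, so $W=\Sigma_\tau(\sE)$. Therefore
\[
\sE^*=M^*\,\Sigma_\tau(\sE)\qquad\text{and}\qquad
M^*\cap\Sigma_\tau(\sE)=Q.
\]
Moreover $M^*\cap\Sigma'_\tau(\sE)=\kN$, since
$\Nrd_\sE(a)=N_{\wh M/\wh K}(a)=N_{M/K}(a)$ for $a\in M$. As
$\Sigma_\tau(\sE)\subseteq\Sigma'_\tau(\sE)$, it follows that
$\SK(\sE,\tau)\cong\kN/Q$. The description of $\im(g)$ is
Prop.~\ref{compare} combined with Lemma~\ref{uformula}.

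(ii) By Prop.~\ref{compare} and Lemma~\ref{det}, the group
$\langle\im(g)\rangle$ is generated by $g_{\sI_0}(\si,\rho)=\Psi[\sI_0]$. So
the formula follows from (i) and Prop.~\ref{Psi}.
\end{proof}

\begin{remark}
The decomposition is part of the data of the theorem. It always exists
\cite[Prop.~4.5]{W}, and the construction given there is easily checked with
hermitian factor sets. With $\si_i$ and $r_i$ as in \S\ref{crossed}, choose
$\ga_i\in\Theta\inv(\si_i)$ and $c_i\in\sR^*$ of degree $r_i\ga_i$. Let $\sN$
be the crossed product generated over $\sS$ by commuting elements $y_i$ of
degree $\ga_i$, where $y_i$ induces $\si_i$ and $y_i^{r_i}=c_i$. The degrees of
the monomials $\prod y_i^{e_i}$ ($0\le e_i<r_i$) are distinct modulo
$\Ga_\sT$, so $\sN$ is a graded division algebra. The involution extending
$\theta$ and fixing the $y_i$, together with the subfields $\sS$ and
$\sT[y_1,y_2,\dots]$, shows that $\sN$ is DSR for $\sT/\sR$.

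Let $f_\sN$ be the factor set of these monomials, and $f_\sE$ that of the
elements $x_\ga\in\sE$ of the same degrees. Then $f_\sE/f_\sN$ is hermitian
with values of degree $0$. It therefore defines a class
$[\sI_0]\in\Br(M/K;F)$, and $\sI=\sI_0\otimes_K\sT$ satisfies
$q(\sE)\sim q(\sI\otimes_\sT\sN)$. The graded Brauer group of $\sT$ embeds in
$\Br(q(\sT))$ \cite[p.~90]{HwW}, so $\sE\sim_g\sI\otimes_\sT\sN$.
\end{remark}

\begin{remark}
The other two principal results of \cite{W} follow as well. Let
$\widetilde{M^*}$ be $M^*$ with each $s\in G\setminus H$ acting by
$a\mapsto s(a)\inv$. These $s$ generate $G$, so by the definition of Tate
cohomology
\begin{align*}
\wh H\inv(G,\widetilde{M^*})&=\kN\big/
\langle a\,s(a)\mid a\in M^*,\ s\in G\setminus H\rangle,\\
\wh H\inv(\langle s\rangle,\widetilde{M^*})&=M^{*s}\big/
\{a\,s(a)\mid a\in M^*\}.
\end{align*}
Thus there is an exact sequence
\[
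\prod_{h\in H}\wh H\inv(\langle h\theta\rangle,\widetilde{M^*})
\longrightarrow\wh H\inv(G,\widetilde{M^*})
\longrightarrow\kN/\Pi\longrightarrow1.
\]
With Prop.~\ref{Psi} this gives \cite[Prop.~6.2]{W}. With the case $\sI=\sT$
of Th.~\ref{main} it gives \cite[Th.~7.1]{W}.
\end{remark}

\end{document}
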